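\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Piercing properties of boxes in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axis-parallel boxes in $\mathbb{R}^d$ can be pierced with axis-parallel hyperplanes or with points. In both cases, the piercing number $\tau$ is bounded in terms of $d$ and the corresponding packing number $\nu$. We study how these bounds depend on the dimension.

Piercing with hyperplanes is Gallai's problem on $d$-intervals, for which Tardos and Kaiser proved that $\tau\leq (d^2-d)\nu$. We construct families with $\tau=\Omega(d^2\nu)$, which settles the problem up to an absolute constant factor. The previous lower bound, due to Matou\v{s}ek, was $\Omega(d^2\nu/\log^2 d)$.

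For piercing with points, Fon-Der-Flaass and Kostochka showed in 1993 that the largest value of $\tau$ among families with $\nu=2$ lies between $d^{1/2-o(1)}$ and $O(d)$. We prove that it is $d^{1-o(1)}$, but only $O(d/\log d)$. For every fixed $\nu$, we show that the maximum is $d^{\log_2\nu+O(1)}$.
\end{abstract}

\section{Introduction}

Let $\mathcal{F}$ be a finite family of nonempty sets. Its \emph{packing number} $\nu(\mathcal{F})$ is the largest number of pairwise disjoint members, and its \emph{piercing number} $\tau(\mathcal{F})$ is the smallest size of a set meeting every member. A classical theorem of Gallai says that these two numbers coincide for intervals on a line.

There are two natural ways to extend this to \emph{boxes}, that is, to products of $d$ closed intervals. One can declare two boxes to be in conflict if their projections meet on \emph{some} coordinate axis, or if they meet on \emph{every} axis. The first choice leads to piercing boxes with axis-parallel hyperplanes, and the second to piercing them with points. Gy\'arf\'as and Lehel \cite{GL70,GL85} showed that $\tau$ is bounded by a function of $\nu$ and $d$ in both settings. Our subject is the dependence of these functions on $d$.

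Both conflict graphs are \emph{semilinear}: adjacency is decided by the signs of $2d$ linear functions. Tomon \cite{T21} studied the Ramsey and coloring properties of semilinear graphs when the number of functions is constant. His lower bounds start from an incidence structure with many edges and no short cycles. Following Alon and Pudl\'ak \cite{AP01}, he passes to a thinned version of its line graph. The absence of short cycles controls the cliques of this graph, and the number of vertices of the incidence structure controls its independent sets. Our constructions for piercing with points resemble this scheme, but have a growing number of linear functions, comparable to the number of vertices of the incidence structure.

\subsection{Piercing boxes with hyperplanes}

Fix $d$ pairwise disjoint lines $\ell_1,\dots,\ell_d$. A \emph{$d$-interval} is a set $I_1\cup\dots\cup I_d$, where $I_j$ is a nonempty closed interval on $\ell_j$. Piercing this set with a point is the same as piercing the box $I_1\times\dots\times I_d$ with an axis-parallel hyperplane. A \emph{homogeneous $d$-interval} is a nonempty union of at most $d$ closed intervals on a single line. Let $g(d,\nu)$ be the largest piercing number of a finite family of $d$-intervals with packing number at most $\nu$, and define $g^*(d,\nu)$ in the same way for homogeneous $d$-intervals.

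The problem of bounding these functions goes back to Gallai, and their finiteness was established in \cite{GL70}. Tardos \cite{Ta95} proved by a topological argument that $g(2,\nu)=2\nu$, and Kaiser \cite{Ka97} showed that
$$g(d,\nu)\leq (d^2-d)\nu\qquad\text{and}\qquad g^*(d,\nu)\leq (d^2-d+1)\nu$$
for all $d\geq 2$. Alon \cite{A98} found an elementary proof of the bound $2d^2\nu$. In the other direction, Matou\v{s}ek \cite{M01}, building on a construction of Sgall \cite{S96}, proved that
$$g(d,\nu)=\Omega\left(\frac{d^2\nu}{\log^2 d}\right)\qquad\text{and}\qquad g^*(d,\nu)=\Omega\left(\frac{d^2\nu}{\log d}\right).$$
To the best of our knowledge, these lower bounds have not been improved. We determine the order of magnitude of both functions.

\begin{theorem}\label{thm:intervals}
For all positive integers $d$ and $\nu$, we have $g(d,\nu)\geq 10^{-7}d^2\nu$. Consequently,
$$g(d,\nu)=\Theta(d^2\nu).$$
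\end{theorem}

For homogeneous $d$-intervals, we come within a factor of $2+o(1)$ of Kaiser's bound.

\begin{theorem}\label{thm:homogeneous}
As $d\to\infty$, we have $g^*(d,\nu)\geq \left(\frac12-o(1)\right)d^2\nu$, uniformly in $\nu$.
\end{theorem}

The construction for Theorem \ref{thm:intervals} is modeled on the stars of a complete graph. As in Matou\v{s}ek's construction, our $d$-intervals contain some fixed segments entirely and merely touch others, and an expansion property is used to fit them on $d$ lines. The new ingredient is to replace each edge of the complete graph by a linearly ordered stack of copies, so that avoiding one more piercing point costs only a constant number of additional lines.

\subsection{Piercing boxes with points}

Let $f(d,\nu)$ be the largest piercing number of a finite family of boxes in $\mathbb{R}^d$ with packing number at most $\nu$. K\'arolyi \cite{K91} proved that $f(d,\nu)=O_d(\nu(\log\nu)^{d-1})$, and Fon-Der-Flaass and Kostochka \cite{FK93} gave a short proof by halving with hyperplanes. In fixed dimension $d\geq 3$ this is not far from the truth, as Tomon \cite{T23} showed that $f(d,\nu)=\Omega_d(\nu(\log\nu/\log\log\nu)^{d-2})$. For the planar case, see \cite{CFPS15} and the recent counterexample to Wegner's conjecture in \cite{AGRR26}.

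Much less is known if $\nu$ is fixed and $d$ grows. Pairwise intersecting boxes have a common point, so the first nontrivial case is $\nu=2$. Here Fon-Der-Flaass and Kostochka \cite{FK93} proved that
$$\Omega\left(\frac{\sqrt d}{\log d}\right)\leq f(d,2)\leq O(d).$$
Every $d$-vertex graph is the disjointness graph of boxes in $\mathbb{R}^d$, so Kim's triangle-free graphs \cite{Kim95} raise the lower bound to $\Omega(\sqrt{d/\log d})$. We are not aware of any further progress. We show that the correct exponent is $1$, and that the growth is nevertheless sublinear.

\begin{theorem}\label{thm:two}
There is a constant $C$ such that for every sufficiently large $d$,
$$d\cdot e^{-C\sqrt{\log d\log\log d}}\leq f(d,2)\leq \frac{Cd}{\log d}.$$
\end{theorem}

For larger $\nu$, the halving argument gives a polynomial in $d$ of degree $\lfloor\log_2\nu\rfloor$. This degree is optimal up to an additive constant.

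\begin{theorem}\label{thm:general}
For every integer $\nu\geq 2$ and every $d$ that is sufficiently large in terms of $\nu$,
$$d^{\log_2\nu-3}\leq f(d,\nu)\leq O_\nu\big(d^{\lfloor\log_2\nu\rfloor}\big).$$
\end{theorem}

The lower bounds in Theorems \ref{thm:two} and \ref{thm:general} are attained by translates of a cube, and their proofs resemble the scheme of \cite{T21}. The incidence structure is now a hypergraph, each of its vertices receives a coordinate, and its line graph is thinned by random signs instead of linear orders. Random thinning of this kind is familiar in Ramsey theory, see for example \cite{DR11}. For $\nu=2$ we use the hypergraph of Behrend \cite{B46} and Ruzsa and Szemer\'edi \cite{RS78}. Mubayi and Verstraete \cite{MV24} combined the same two ingredients to bound Erd\H{o}s--Rogers functions. The upper bound in Theorem \ref{thm:two} relies on a result of Jiang, Munagala and Wang \cite{JMW20} from voting theory.

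\medskip

Section \ref{sect:prelim} collects the known facts that we need. Theorems \ref{thm:intervals} and \ref{thm:homogeneous} are proved in Section \ref{sect:intervals}, and the upper bound of Theorem \ref{thm:two} in Section \ref{sect:upper}. Section \ref{sect:cubes} contains the constructions for Theorems \ref{thm:two} and \ref{thm:general}, and the last section lists what remains open.

\section{Preliminaries}\label{sect:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms without a base are natural. Placing $\nu$ copies of a family far from each other shows that
\begin{equation}\label{equ:copies}
g(d,\nu)\geq \nu\, g(d,1)\qquad\text{and}\qquad g^*(d,\nu)\geq \nu\, g^*(d,1).
\end{equation}

The upper bound in Theorem \ref{thm:general} is not new. It follows from the halving argument of \cite{FK93}, which we recall.

\begin{lemma}\label{lemma:halving}
If $L=\lfloor\log_2\nu\rfloor$, then $f(d,\nu)\leq 2^L\binom{d+L}{L}$.
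\end{lemma}

\begin{proof}
We have $f(d,1)=1$, and we set $f(0,\nu)=1$. By induction and Pascal's rule, it is enough to check that
$$f(d,\nu)\leq f(d-1,\nu)+2f(d,\lfloor\nu/2\rfloor)$$
for $d\geq1$ and $\nu\geq2$. Take a family with packing number at most $\nu$. We may assume that its packing number exceeds $\lfloor \nu/2\rfloor$. Let $h$ be minimal such that the half-space $\{x(d)\leq h\}$ contains $\lfloor\nu/2\rfloor+1$ pairwise disjoint members. The members contained in $\{x(d)<h\}$ have packing number at most $\lfloor\nu/2\rfloor$, and so do those contained in $\{x(d)>h\}$. All other members meet the hyperplane $\{x(d)=h\}$, and two of them are disjoint exactly when their sections with this hyperplane are.
\end{proof}

A \emph{$k$-radius sequence} over $[n]$ is a sequence $x_1,\dots,x_T\in[n]$ such that for all distinct $a,b\in[n]$ there are $i,j$ with $x_i=a$, $x_j=b$ and $|i-j|\leq k$. The following theorem of Blackburn \cite{Bl12} is needed only for Theorem \ref{thm:homogeneous}.

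\begin{lemma}\label{lemma:radius}
For fixed $k$ and $n\to\infty$, there is a $k$-radius sequence over $[n]$ of length $(1+o(1))\frac{n^2}{2k}$.
\end{lemma}

\section{Piercing $d$-intervals}\label{sect:intervals}

Theorem \ref{thm:intervals} is a consequence of the following statement.

\begin{theorem}\label{thm:stars}
Let $n\geq 2$ and $d\geq 1000n$. Then there is a finite family of pairwise intersecting $d$-intervals that cannot be pierced with $\binom n2$ points.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:intervals}]
By (\ref{equ:copies}), we may assume that $\nu=1$. If $d<2000$, then $g(d,1)\geq1>10^{-7}d^2$. Otherwise, Theorem \ref{thm:stars} with $n=\lfloor d/1000\rfloor$ gives $g(d,1)>\binom n2\geq (n+1)^2/10>10^{-7}d^2$. The matching upper bound is due to Gallai for $d=1$, and to Kaiser for $d\geq 2$.
\end{proof}

Fix $n$ and $d$ as in Theorem \ref{thm:stars}. Let $E$ be the edge set of the complete graph on $[n]$, and let $E_u$ be the set of edges containing $u$. The elements of $E\times[n]$ are called \emph{levels}, and we think of $(e,1),\dots,(e,n)$ as a stack placed on the edge $e$. Each level $(e,i)$ has nine \emph{cells}, namely the triples $(e,i,j)$ with $j\in[9]$.

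A set $Q$ of levels is \emph{light} if $Q\subset E_u\times[n]$ for some $u\in[n]$, and
$$\sum_{e\in E_u}\max\{i:(e,i)\in Q\}\leq 2n,$$
where the maximum of the empty set is $0$. A light set has at most $2n$ elements, and all of its subsets are light. There are $\Theta(n^3)$ cells and possibly only $O(n)$ lines. The next lemma distributes the cells among the lines so that no light set suffers from many collisions.

\begin{lemma}\label{lemma:lines}
There is a map $\lambda:E\times[n]\times[9]\to[d]$ with the following property. For every light set $Q$, one can select five cells of each level in $Q$ such that $\lambda$ is injective on the $5|Q|$ selected cells.
\end{lemma}

\begin{proof}
Subsets of light sets are light. Hence, by Hall's theorem applied to five copies of each level, it suffices to find $\lambda$ such that
\begin{equation}\label{equ:hall}
|\lambda(Q\times[9])|\geq 5|Q|\quad\text{for every light set }Q.
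\end{equation}

We first count the light sets of size $m$, where $1\leq m\leq 2n$. Fix $u$ and an ordering of $E_u$, and list the elements of a light set $Q\subset E_u\times [n]$ lexicographically. Their first coordinates form a multiset of size $m$ in $E_u$, for which there are $\binom{n+m-2}{m}\leq\binom{3n}{m}$ choices. For each $(e,i)\in Q$, record the difference $i-i'$, where $(e,i')$ is the preceding element of $Q$ with first coordinate $e$, and $i'=0$ if there is none. These are $m$ positive integers with sum at most $2n$, so there are at most $\binom{2n}{m}$ choices for them. The multiset and the differences determine $Q$. Thus, the number of light sets of size $m$ is at most
$$n\binom{3n}{m}^2\leq n\left(\frac{9n}{m}\right)^{2m}.$$

Now choose the values of $\lambda$ independently and uniformly at random. Fix a set $Q$ of $m$ levels, and reveal the values of its $9m$ cells one at a time. Whatever happened before, a value repeats an earlier one with probability at most $9m/d$. If (\ref{equ:hall}) fails for $Q$, then there are at least $4m$ repetitions, and this has probability at most $2^{9m}(9m/d)^{4m}$. Since $d\geq1000n$ and $2^9\cdot 9^6<10^{10}$, the probability that (\ref{equ:hall}) fails for some light set is at most
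$$n\sum_{m=1}^{2n}\left(\frac{2^9\cdot9^6\cdot n^2m^2}{d^4}\right)^m\leq n\sum_{m=1}^{2n}\left(\frac{m}{10n}\right)^{2m}\leq\frac{1}{100n}\sum_{m=1}^{\infty}\frac{m^2}{25^{m-1}}<1.$$
In the second inequality we used that $m/(10n)\leq 1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stars}]
Let $\lambda$ be given by Lemma \ref{lemma:lines}, and set $M=\binom n2+1$. Identify each cell $c$ with a closed segment on the line $\ell_{\lambda(c)}$, and put one additional \emph{spare} segment on each line, so that all of these segments are pairwise disjoint. In every cell and every spare segment, choose $M$ pairwise disjoint closed subsegments. We call them \emph{pieces} and number them from $1$ to $M$.

For every $u\in[n]$, every $t\in[M]$ and every function $h:E_u\to[n]$ with $\sum_{e\in E_u}h(e)\leq 2n$, we define a $d$-interval $A(u,h,t)$. The set
$$Q=\{(e,i):e\in E_u,\ 1\leq i\leq h(e)\}$$
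is light, so we can select five cells of each of its levels such that no two selected cells lie on the same line. Let $A(u,h,t)$ be the union of
\begin{itemize}
\item every selected cell of the levels $(e,h(e))$, where $e\in E_u$,
\item piece $t$ of every other selected cell,
\item piece $t$ of the spare segment on every line that has no selected cell.
\end{itemize}
This set has exactly one interval on each line. Let $\mathcal{F}$ be the finite family of all sets $A(u,h,t)$.

We show that any two members $A(u,h,t)$ and $A(u',h',t')$ intersect. Choose an edge $e\in E_u\cap E_{u'}$, which exists whether or not $u=u'$. By symmetry, assume that $h(e)\leq h'(e)$. Then five of the nine cells of the level $(e,h(e))$ were selected for the first member, and five for the second, so some cell was selected for both. The first member contains this cell, and the second contains at least one of its pieces.

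It remains to show that any set $P$ of at most $\binom n2$ points misses a member of $\mathcal{F}$. For $e\in E$, let $p_e$ be the number of points of $P$ lying in the cells of the levels $(e,1),\dots,(e,n)$. Then
$$\sum_{u\in[n]}\sum_{e\in E_u}p_e=2\sum_{e\in E}p_e\leq n(n-1),$$
so there is a vertex $u$ with $\sum_{e\in E_u}p_e\leq n-1$. For $e\in E_u$, let $h(e)$ be the smallest $i$ such that no cell of the level $(e,i)$ meets $P$. It exists, and $h(e)\leq p_e+1\leq n$. Hence $\sum_{e\in E_u}h(e)\leq 2(n-1)$. Finally, each point lies in at most one piece and $|P|<M$, so there is $t\in[M]$ such that no piece numbered $t$ meets $P$. The member $A(u,h,t)$ is disjoint from $P$.
\end{proof}

In the homogeneous case no stacks are needed, because a piercing point can be avoided by cutting a small hole around it.

\begin{proof}[Proof of Theorem \ref{thm:homogeneous}]
By (\ref{equ:copies}), we may assume that $\nu=1$. Fix a positive integer $k$ and $\epsilon>0$, let $d\to\infty$, and put $n=\lfloor kd/(1+\epsilon)\rfloor$. Let $x_1,\dots,x_T$ be the sequence given by Lemma \ref{lemma:radius}. Every symbol occurs at least $(n-1)/(2k)$ times, while $T=(1+o(1))n^2/(2k)$. Therefore, all but $o(n)$ symbols occur at most $(1+\epsilon)n/(2k)\leq d/2$ times. Call these symbols \emph{good}, and for each good symbol $a$ let
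$$U_a=\bigcup_{i:\,x_i=a}[i,i+k+1].$$
Any two of these sets, equal or not, share an interval of length $1$. Each real number lies in at most $k+2$ of them.

A \emph{hole} is an open interval $\big(\frac{j-1}{4d},\frac{j+1}{4d}\big)$ with $j\in\mathbb{Z}$. The holes cover the real line. Let $\mathcal{F}$ be the finite family of sets obtained from some $U_a$ by removing at most $d/2$ holes. Removing a hole increases the number of components by at most one, so each member of $\mathcal{F}$ is a union of at most $d$ closed intervals. Any $d$ holes have total length at most $1/2$, so any two members intersect.

A set piercing $\mathcal{F}$ has more than $d/2$ points in each $U_a$, since otherwise these points could be covered by at most $d/2$ holes. Double counting gives
$$\tau(\mathcal{F})\geq(1-o(1))\frac{nd}{2(k+2)}=(1-o(1))\frac{k}{(k+2)(1+\epsilon)}\cdot\frac{d^2}{2}.$$
As $k$ can be arbitrarily large and $\epsilon$ arbitrarily small, the theorem follows.
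\end{proof}

\section{Piercing boxes with packing number two}\label{sect:upper}

Here we prove the upper bound of Theorem \ref{thm:two}. The plan is to find a small set of boxes such that every box is more extreme than all of them in only a few directions. This is provided by the following lemma, which is, up to the constants, a special case of a theorem of Jiang, Munagala and Wang \cite{JMW20}. We include their argument for completeness. If $<_i$ is a linear order and $D$ is a nonempty finite set, then $\max_iD$ denotes the largest element of $D$ with respect to $<_i$.

\begin{lemma}\label{lemma:committee}
Let $<_1,\dots,<_t$ be linear orders on a nonempty finite set $V$, and let $k$ be a positive integer. There is a nonempty $D\subset V$ with $|D|\leq 2k$ such that every $v\in V$ satisfies $v>_i\max_iD$ for at most $8t/k$ indices $i\in[t]$.
\end{lemma}

\begin{proof}
We first prove the following claim. For every $T\subset[t]$ and every positive integer $m$, there are a nonempty $D\subset V$ and a set $T'\subset T$ such that $|D|\leq m$, $|T'|\leq|T|/4$, and every $v\in V$ satisfies $v>_i\max_iD$ for at most $4|T|/(m+1)$ indices $i\in T\setminus T'$.

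If $v$ and the $m$ elements of a set $X$ are sampled independently from the same distribution on $V$, then $\mathbb{P}(v>_i\max_iX)\leq1/(m+1)$ by symmetry. Hence, by the minimax theorem, there is a random nonempty set $X$ of size at most $m$ such that
\begin{equation}\label{equ:lottery}
\sum_{i\in T}\mathbb{P}(v>_i{\max}_iX)\leq\frac{|T|}{m+1}\quad\text{for every }v\in V.
\end{equation}
Say that $i\in T$ \emph{rejects} a set $D$ if $\mathbb{P}(\max_iX\leq_i\max_iD)<1/4$. Each $i$ rejects an independent copy of $X$ with probability at most $1/4$. Thus there is a value $D$ of $X$ for which the set $T'$ of rejecting indices has size at most $|T|/4$. If $i\in T\setminus T'$ and $v>_i\max_iD$, then $i$ contributes at least $1/4$ to the sum in (\ref{equ:lottery}). This proves the claim.

Now let $T_0=[t]$ and $J=\lfloor\log_2k\rfloor$. For $j=0,\dots,J$, apply the claim with $T=T_j$ and $m=\lfloor k/2^j\rfloor$, and call the resulting sets $D_j$ and $T_{j+1}$. Then $|T_j|\leq t/4^j$, and $D=D_0\cup\dots\cup D_J$ has at most $2k$ elements. For every $v$, the number of indices $i$ with $v>_i\max_iD$ is at most
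$$\sum_{j=0}^{J}\frac{4t/4^j}{k/2^j}+\frac{t}{4^{J+1}}\leq\sum_{j=0}^{J+1}\frac{4t}{2^jk}\leq\frac{8t}{k},$$
where we used that $2^{J+1}>k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:two}]
Let $\mathcal{B}$ be a nonempty finite family of boxes in $\mathbb{R}^d$ with $\nu(\mathcal{B})\leq2$, and write $B=\prod_{i}[a_i(B),b_i(B)]$ for $B\in\mathcal{B}$. Order $\mathcal{B}$ according to each of the $2d$ functions $a_i$ and $-b_i$, breaking ties arbitrarily. Apply Lemma \ref{lemma:committee} with $k=\lceil32d/\log_2d\rceil$ to get a subfamily $\mathcal{D}$, and set
$$\alpha_i=\max_{D\in\mathcal{D}}a_i(D),\qquad\beta_i=\min_{D\in\mathcal{D}}b_i(D).$$
Call a coordinate $i$ \emph{exceptional} for $B$ if $a_i(B)>\alpha_i$ or $b_i(B)<\beta_i$. Each box has at most $s=\lfloor16d/k\rfloor\leq\frac12\log_2d$ exceptional coordinates.

For each $D\in\mathcal{D}$, the boxes disjoint from $D$ pairwise intersect, so they have a common point. With at most $2k$ points, we therefore pierce every box that misses some member of $\mathcal{D}$. Let $\mathcal{R}$ be the family of boxes meeting all members of $\mathcal{D}$, which we may assume to be nonempty. Put
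$$p_i=\min_{B\in\mathcal{R}}b_i(B),\qquad q_i=\max_{B\in\mathcal{R}}a_i(B).$$
By the definition of $\mathcal{R}$, we have $\alpha_i\leq p_i$ and $q_i\leq\beta_i$.

Let $B\in\mathcal{R}$. We claim that $[a_i(B),b_i(B)]$ contains at least one of $p_i$ and $q_i$, and that it contains both if $i$ is not exceptional for $B$. Note that $a_i(B)\leq q_i$ and $p_i\leq b_i(B)$, so the claim is clear if $q_i\leq p_i$. Suppose that $p_i<q_i$. If the interval contained neither point, it would lie strictly between them. Then $B$ and the two boxes defining $p_i$ and $q_i$ would be pairwise disjoint, which is impossible. If $i$ is not exceptional, then $a_i(B)\leq\alpha_i\leq p_i<q_i\leq\beta_i\leq b_i(B)$, as claimed.

Choose a random point $x$ by setting each $x(i)$ to be $p_i$ or $q_i$, independently and with probability $1/2$. By the claim, for each $B\in\mathcal{R}$ we can prescribe at most $s$ of these choices so as to guarantee $x\in B$. There are at most $(2d+1)^s$ such prescriptions, and each is satisfied with probability at least $2^{-s}$. If $m>2^ss\log(2d+1)$, then $(2d+1)^se^{-m2^{-s}}<1$, so some $m$ points satisfy all prescriptions between them. Hence
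$$\tau(\mathcal{B})\leq2k+O(\sqrt d\log^2d)=O\left(\frac{d}{\log d}\right).\qedhere$$
\end{proof}

\section{Constructions of cubes}\label{sect:cubes}

We turn to the lower bounds in Theorems \ref{thm:two} and \ref{thm:general}. For $\sigma\in\{-1,0,1\}^d$, define the cube
$$Q(\sigma)=\sigma+[-2/3,2/3]^d.$$
The cubes $Q(\sigma)$ and $Q(\sigma')$ are disjoint if and only if $\sigma(i)\sigma'(i)=-1$ for some $i$. In this case, we say that $\sigma$ and $\sigma'$ \emph{conflict} at $i$.

Let $H$ be a hypergraph on $[d]$, possibly with repeated edges. A \emph{signing} of $H$ assigns to each edge $e$ a vector $\sigma_e\in\{-1,0,1\}^d$ with support $e$. The disjointness graph of the cubes $Q(\sigma_e)$ is then a subgraph of the line graph of $H$, and it plays the role of the super-line graph in \cite{T21}. Our first lemma bounds its independent sets in terms of the number of vertices of $H$.

\begin{lemma}\label{lemma:signs}
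Let $H$ be an $r$-uniform hypergraph on $[d]$ with $N$ edges, where $N^2\leq 2^r$. Then $H$ has a signing such that each point of $\mathbb{R}^d$ lies in $Q(\sigma_e)$ for at most $2d/r$ edges $e$. In particular, the piercing number of these cubes is at least $Nr/(2d)$.
\end{lemma}

\begin{proof}
Choose all signs independently and uniformly at random. Say that an edge $e$ \emph{agrees} with $z\in\{-1,1\}^d$ if $\sigma_e(i)=z(i)$ for every $i\in e$. Let $m=\lfloor2d/r\rfloor+1$. For fixed $z$, the probability that at least $m$ edges agree with $z$ is at most
$$N^m2^{-rm}\leq2^{-rm/2}<2^{-d}.$$
So there is a signing in which every $z$ agrees with at most $2d/r$ edges. Given $x\in\mathbb{R}^d$, let $z(i)$ be the sign of $x(i)$, chosen arbitrarily if $x(i)=0$. Every edge $e$ with $x\in Q(\sigma_e)$ agrees with $z$.
\end{proof}

A hypergraph is \emph{linear} if any two edges share at most one vertex. A \emph{triangle} consists of three distinct edges $e_1,e_2,e_3$ and three distinct vertices lying in $e_1\cap e_2$, $e_2\cap e_3$ and $e_1\cap e_3$, respectively. We need the construction of \cite{B46,RS78} with logarithmic uniformity.

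\begin{lemma}\label{lemma:behrend}
Let $d$ be sufficiently large, and let $r=\lceil4\log_2d\rceil$. There is a linear, triangle-free, $r$-uniform hypergraph on $[d]$ with $d^2e^{-O(\sqrt{\log d\log\log d})}$ edges.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt{\log d/\log\log d}\,\rceil$ and $m=\lfloor(d/r)^{1/k}/r\rfloor$. For large $d$, we have $m\geq(d/r)^{1/k}/(2r)\geq1$. The squared Euclidean norm takes at most $km^2$ values on $[m]^k$, so there is a set $S\subset[m]^k$ of at least $m^{k-2}/k$ vectors of the same norm.

The vertex set of our hypergraph is $\{0,\dots,r-1\}\times[rm]^k$. Its size is at most $d$, and we pad it with isolated vertices. The edges are the sets
$$e(x,a)=\{(i,x+ia):0\leq i<r\},\qquad x\in[m]^k,\ a\in S.$$
Any two vertices of an edge determine $x$ and $a$, so the hypergraph is linear. The number of edges is
$$m^k|S|\geq\frac{m^{2k}}{km^2}\geq\frac{d^2}{kr^2(2r)^{2k}d^{2/k}}=d^2e^{-O(\sqrt{\log d\log\log d})}.$$

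Suppose that there is a triangle. Its vertices have distinct first coordinates, so we can write them as $(i_1,y_1),(i_2,y_2),(i_3,y_3)$ with $i_1<i_2<i_3$. The directions $a,a',a''\in S$ of its edges satisfy
$$y_2-y_1=(i_2-i_1)a,\qquad y_3-y_2=(i_3-i_2)a',\qquad y_3-y_1=(i_3-i_1)a''.$$
Thus $a''$ is a convex combination of $a$ and $a'$ with positive coefficients. The three vectors have the same norm, so they are equal. But two edges with a common vertex and the same direction coincide, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:two}]
Let $H$ be the hypergraph of Lemma \ref{lemma:behrend}, and let $N$ be its number of edges. Linearity gives $N\leq d^2$, so $N^2\leq2^r$. By Lemma \ref{lemma:signs}, there is a signing whose cubes have piercing number at least
$$\frac{Nr}{2d}\geq d\cdot e^{-O(\sqrt{\log d\log\log d})}.$$

Suppose that three of the cubes are pairwise disjoint. For each of the three pairs, choose a vertex at which the corresponding vectors conflict. As $H$ has no triangle, two of the chosen vertices are equal, and this vertex $v$ lies in all three edges. By linearity, all three conflicts occur at $v$. This is impossible, because three signs cannot be pairwise opposite.
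\end{proof}

For larger packing numbers, we need to know that the edges belonging to pairwise disjoint cubes overlap substantially. The \emph{excess} of a list of sets $e_1,\dots,e_s$ is $\sum_j|e_j|-|\bigcup_je_j|$. The next lemma is a relative of Hansel's inequality \cite{H64} on covering a complete graph with bipartite graphs, and its proof resembles the counting bound for sorting.

\begin{lemma}\label{lemma:excess}
If $\sigma_1,\dots,\sigma_s\in\{-1,0,1\}^d$ pairwise conflict, then their supports have excess at least $\log_2(s!)$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the supports, and for $i\in U$ let $b_i$ be the number of supports containing $i$. The excess equals $\sum_{i\in U}(b_i-1)$. Given an ordering of the $s$ vectors, let $w_i$ be the word formed by their nonzero $i$-th entries, read in this order. The number of positive letters of $w_i$ does not depend on the ordering, so there are at most $\binom{b_i}{\lfloor b_i/2\rfloor}\leq2^{b_i-1}$ possibilities for $w_i$.

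The words $(w_i)_{i\in U}$ determine the ordering. Indeed, the first vector agrees with the first letter of $w_i$ for every $i$ in its support. No other vector has this property, as it conflicts with the first vector. So we can identify the first vector, erase its letters from the words, and repeat. It follows that $s!\leq\prod_{i\in U}2^{b_i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The upper bound is Lemma \ref{lemma:halving}. For the lower bound, let
$$s=\nu+1,\quad K=\lceil\log_2(s!)\rceil,\quad r=\lceil2K\log_2d\rceil,\quad q=\lfloor d/r\rfloor,\quad N=\left\lfloor\frac12\left(\frac{q}{s^2r}\right)^{K/\nu}\right\rfloor.$$
Fix $r$ disjoint subsets of $[d]$ of size $q$. Choose $N$ edges independently, each by picking a uniformly random vertex from each of these subsets.

Consider $s$ of the edges, and reveal their $sr$ vertices one at a time. Each vertex repeats an earlier one with conditional probability at most $s/q$, and the number of repetitions is the excess. Hence the excess is at least $K$ with probability at most $\binom{sr}{K}(s/q)^K\leq(s^2r/q)^K$. The expected number of $s$-sets of edges with excess at least $K$ is therefore at most $N^s(s^2r/q)^K\leq N/2$. Fix an outcome with at most $N/2$ such sets, and delete one edge from each. We are left with a hypergraph $H$ with at least $N/2$ edges, in which any $s$ edges have excess at most $K-1<\log_2(s!)$.

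By Lemma \ref{lemma:excess}, the cubes of any signing of $H$ have packing number at most $\nu$. Also, $N^2\leq d^{2K}\leq2^r$, so Lemma \ref{lemma:signs} gives
$$f(d,\nu)\geq\frac{Nr}{4d}=d^{K/\nu-1-o(1)}.$$
Finally, $s!\geq(s/e)^s$ and $s\geq3$ imply that $K/\nu\geq\log_2(s/e)>\log_2\nu-3/2$, which proves the theorem.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:intervals} and \ref{thm:homogeneous} give the order of magnitude in Gallai's problem, but they do not determine the leading constants. We made no attempt to optimize the constant in Theorem \ref{thm:intervals}.

\begin{itemize}
\item Is Kaiser's bound asymptotically sharp, that is, does $g^*(d,1)=(1-o(1))d^2$ hold? Are $g(d,1)$ and $g^*(d,1)$ asymptotically equal?
\end{itemize}

For piercing with points, our results give $f(d,\nu)=d^{\lfloor\log_2\nu\rfloor-o(1)}$ when $\nu\in\{2,3,5,6,7\}$. For $\nu=2,3$ this follows from Theorem \ref{thm:two} and Lemma \ref{lemma:halving}. For the other three values, take all products $Q\times Q'\subset\mathbb{R}^{2d}$ of two of the $N$ cubes constructed for Theorem \ref{thm:two}. Since $R(3,3)=6$, no six of these products are pairwise disjoint, and each point lies in at most $(2d/r)^2$ of them. Hence $f(2d,5)\geq(Nr/(2d))^2=d^{2-o(1)}$. For the remaining values of $\nu$, we know the exponent only up to an additive constant.

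\begin{itemize}
\item Is $f(d,\nu)=d^{\lfloor\log_2\nu\rfloor-o(1)}$ for every fixed $\nu$? The first undecided case is $\nu=4$.
\item Is a loss of Behrend type necessary in Theorem \ref{thm:two}, or is $f(d,2)\geq d/(\log d)^{O(1)}$?
\end{itemize}

\end{document}
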